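# The critical singularity of the Manin–Marcolli partition function of codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manin and Marcolli showed that a partition function of error-correcting codes, with Kolmogorov complexity as energy, is singular on the asymptotic bound. We determine its order of magnitude at the singularity, up to constant factors. For the contribution of non-isolated codes, the upper critical exponent is one minus the effective Hausdorff dimension of the critical distance. This contribution has order $1/\varepsilon$ exactly when the critical distance is computable, but it never has a pole. Isolated codes force doubly exponential growth if the Gilbert–Varshamov bound is tight. We also show that Manin's computability question is equivalent to a statement about the singularity of a single partition function, and we weaken the oracle needed to plot the bound.

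## 1. Previous results and new results

### 1.1. Setting

Fix an alphabet $A$ with $q\ge2$ letters. A code $C\subseteq A^n$ has length $n(C)=n$, minimum distance $d(C)$, and $k(C)=\lfloor\log_q|C|\rfloor$. Its *code point* is $(R(C),\delta(C))=(k/n,d/n)$.

By Manin [9], [10, Theorem 2.5], there is a continuous function $\alpha_q$ on $[0,1]$, the *asymptotic bound*, with the following properties. It decreases strictly from $1$ to $0$ on $[0,1-1/q]$ and vanishes afterwards. Moreover:

- **(M1)** Every rational point with $\delta>0$ and $0<R<\alpha_q(\delta)$ is the code point of infinitely many codes.
- **(M2)** Every limit of code points of codes whose lengths tend to infinity satisfies $R\le\alpha_q(\delta)$.

Codes lying above the curve are called *isolated*.

Let $K(C)=\min\{m\ge1:u(m)=C\}$ be the exponential Kolmogorov complexity, for an optimal partial computable enumeration $u$ of codes. Fix a rational $R\in(0,1)$, and define the *critical distance* $b$ by $\alpha_q(b)=R$. Fix a rational $\Delta\in(0,b)$ and put

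$$X=\{C:R(C)=R,\ \delta(C)\ge\Delta\},\qquad Z(\beta)=\sum_{C\in X}K(C)^{-1-\beta+\delta(C)}.$$

### 1.2. What was known

Manin and Marcolli [12] obtained two results.

1. **Phase transition** [12, Theorem 3.3.1]. The function $Z$ is real analytic for $\beta>b$ and has no finite limit as $\beta\downarrow b$. (For $\Delta>b$ the sum has finitely many terms.) Manin's survey [11, §2.5] calls this the principal theorem. It gives no rate of divergence.
2. **Plotting** [12, §2]. An oracle listing codes in order of complexity yields successive approximations to the asymptotic bound. They come without error bounds.

I know of no later sharpening of either statement. The oracle method was carried over to zero-error capacity [3] and to spherical codes [13]. Recent upper bounds on $\alpha_2$, such as [1, 4], do not concern these questions. Manin's question [10] whether $\alpha_q$ is computable appears to remain open.

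For different sums, taken over programs, Tadaki [16] related temperature to compression rate, and Schmidhuber [14] studied the critical singularity. In those models the critical point is an explicit computable number.

### 1.3. What is new

Let $H(a\mid t)$ be conditional prefix complexity in bits, and let $\mathbf m(a\mid t)=2^{-H(a\mid t)}$. Put

$$b_j=\lfloor2^jb\rfloor,\qquad p_j=\mathbf m(b_j\mid j),\qquad N(\theta)=\#\{C\in X:\delta(C)\ge\theta\}.$$

Thus $b_j$ consists of the first $j$ binary digits of $b$. Let $Z_-$ be the part of $Z$ coming from non-isolated codes, that is, from codes with $\delta(C)\le b$. Constants in $\lesssim$ and $\asymp$ may depend on $q,R,\Delta$ and the reference machines, but not on $\varepsilon$.

**Theorem 1.** *Uniformly for $0<\varepsilon\le1$,*

$$Z(b+\varepsilon)\asymp S(\varepsilon)+I(\varepsilon),\qquad Z_-(b+\varepsilon)\asymp S(\varepsilon),$$

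*where*

$$S(\varepsilon)=\sum_{0\le j\le\log_2(1/\varepsilon)}2^{\,j-H(b_j\mid j)},$$

$$I(\varepsilon)=\sum_{t\ge1}\ \sum_{bt<a\le t}2^{\,a-(b+\varepsilon)t}\min\{\mathbf m(a\mid t),\,2^{-t}N(a/t)\}.$$

The complexities of codes do not appear in $S$ or $I$. The term $S$ depends only on the digits of $b$. The only further information about codes used in $I$ is the number of isolated codes at each relative distance.

The effective Hausdorff dimension of $b$ is $\dim b=\liminf_j H(b_j\mid j)/j$, by [8]. (Conditioning on $j$ changes complexity only by $O(\log j)$.)

**Theorem 2.**

- **(a)** $\log(2/\varepsilon)\lesssim Z_-(b+\varepsilon)\lesssim1/\varepsilon$. *In particular,* $Z(b+\varepsilon)\gtrsim\log(2/\varepsilon)$.
- **(b)** $\displaystyle\limsup_{\varepsilon\downarrow0}\frac{\log Z_-(b+\varepsilon)}{\log(1/\varepsilon)}=1-\dim b$.
- **(c)** $Z_-(b+\varepsilon)\asymp1/\varepsilon$ *if and only if $b$ is computable.*
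- **(d)** $\varepsilon Z_-(b+\varepsilon)$ *does not tend to a positive limit, and $Z_-$ has no meromorphic continuation to a neighbourhood of $b$.*

*If $X$ contains only finitely many isolated codes, all four statements also hold for $Z$.*

To measure the effect of isolated codes, define

$$\sigma=\limsup_{C\in X,\ n(C)\to\infty}\bigl(d(C)-b\,n(C)\bigr),\qquad \tau=\limsup_{\varepsilon\downarrow0}\ \varepsilon\log_q\log_2Z(b+\varepsilon).$$

Let $h_q$ be the $q$-ary entropy function, and let $\delta_{GV}\in(0,1-1/q)$ solve $h_q(\delta_{GV})=1-R$. The Gilbert–Varshamov bound says that $b\ge\delta_{GV}$.

**Theorem 3.** *We have*

$$R\max(\sigma-1,0)\le\tau\le R\max(\sigma,0).$$

*If $\tau<\infty$, then $b>\delta_{GV}$, and $b$ is the supremum of a computable sequence of rationals.*

So any bound $Z(b+\varepsilon)\le\exp\exp(O(1/\varepsilon))$ would show that the Gilbert–Varshamov bound is not tight at rate $R$.

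Theorem 2(c) has a version for the whole curve. Let $U=\{(x,y)\in[0,1]^2:x\le\alpha_q(y)\}$. For a finite set $\mathcal C$ of codes, let

$$P(\mathcal C)=\bigcup_{C\in\mathcal C}[0,R(C)]\times[0,\delta(C)].$$

Write $|P|$ for area, and $K(\mathcal C)$ for exponential complexity on finite sets of codes. Define

$$\Xi(\beta)=\sum_{\mathcal C:\,P(\mathcal C)\subseteq U}K(\mathcal C)^{-1-\beta+|P(\mathcal C)|}.$$

This is a sum over finite sets of non-isolated codes.

**Theorem 4.** *The function $\alpha_q$ is computable if and only if $\Xi(|U|+\varepsilon)\asymp1/\varepsilon$ for $0<\varepsilon\le1$.*

Finally we improve the plotting result. The complexity oracle is well known to be Turing equivalent to the halting problem $\emptyset'$. An oracle $W$ is *high* if $\emptyset''\le_TW'$. By a theorem of Sacks, there are high computably enumerable (c.e.) sets strictly below $\emptyset'$; see [15].

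Call a class of codes *stable* if it is defined by a decidable condition on $(n,k,d)$ that is preserved by the numerical spoiling moves

$$(n,k,d)\mapsto(n+1,k,d),\quad(n-1,k,d-1),\quad(n-1,k-1,d).$$

**Theorem 5.**

- **(a)** *Every high oracle computes a sequence of rational piecewise linear functions converging uniformly to $\alpha_q$.*
- **(b)** *Every number in $(0,\delta_{GV})$ that is the upper limit of a computable sequence of rationals is the critical distance at rate $R$ of a stable class. Theorems 1 and 2 hold for these classes.*
- **(c)** *Among these classes, every rational number in $[0,1]$ occurs as the upper critical exponent of $Z$. For one of them, the critical distance is the limit of a $W$-computable sequence of rationals only if $W$ is high. This distance cannot be computed with error bounds from the complexity oracle.*

**Scope.** I do not decide whether $\alpha_q$ is computable, and I do not determine $\sigma$ or $\dim b$. Theorem 5(c) shows that decidability and numerical spoiling alone cannot determine the exponent or supply error bounds for the oracle procedure.

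## 2. Tools

Theorems 1 and 2 use only three properties of $X$. The first is that $X$ is decidable. The other two follow from (M1) and (M2):

- **(X1)** For every rational $r\in[\Delta,b)$, infinitely many $C\in X$ have $\delta(C)=r$.
- **(X2)** $N(\theta)<\infty$ for every $\theta>b$.

For a subclass of codes, "critical distance $b$" means that (X1) and (X2) hold. In particular, Theorems 1 and 2 also apply to linear codes.

We use the following standard facts [6].

- **(K1)** $K$ is injective. Hence at most $2^t$ objects have $K\le2^t$, and $\sum K^{-1-\varepsilon}\le1+1/\varepsilon$.
- **(K2)** For every partial computable $v$ there is $c_v\ge1$ with $K(v(m))\le c_vm$ on the domain of $v$.
- **(K3)** $K$ is the pointwise limit of a computable nonincreasing sequence $K_s$. Each $K_s$ equals $\infty$ outside a finite set computable from $s$.
- **(K4)** (Conditional coding theorem; see also [17].) The function $\mathbf m$ is lower semicomputable and $\sum_a\mathbf m(a\mid t)\le1$. If $w\ge0$ is lower semicomputable and $\sum_aw(a,t)=O(1)$, then $w(a,t)\lesssim\mathbf m(a\mid t)$.
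- **(K5)** Suppose fixed algorithms compute $t$ from $t'$, and $a'$ from $(a,t',i)$, where $i\ge0$. Then $\mathbf m(a\mid t)\lesssim(i+1)^2\,\mathbf m(a'\mid t')$.

Facts (K4) and (K5) give a constant $D\ge1$ such that

$$\mathbf m(a\mid t)\gtrsim1/t\quad(0\le a\le t),\qquad 2^{-j}\lesssim p_j\le1,\qquad D^{-1}p_j\le p_{j+1}\le Dp_j.\tag{1}$$

We also use Meyer's theorem, published in [7]: a binary sequence is computable if and only if the complexity of its length-$j$ prefix, given $j$, is bounded.

The next lemma is a form of the usual counting argument linking plain and prefix complexity.

**Lemma 6.** *Let $Y_{a,t}$, for $t\ge1$ and $0\le a\le t$, be uniformly c.e. sets of codes.*

*(i) If these sets are pairwise disjoint for each fixed $t$, then*

$$\#\{C\in Y_{a,t}:K(C)\le2^t\}\lesssim2^t\mathbf m(a\mid t).$$

*(ii) Without any disjointness assumption, there is an integer $c\ge0$ such that*

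$$\#\{C\in Y_{a,t}:K(C)\le2^{t+c}\}\ge\min\{2^t\mathbf m(a\mid t),\ \#Y_{a,t}\}.$$

*Proof.* (i) The count divided by $2^t$ is lower semicomputable. By (K1) its sum over $a$ is at most $1$. Apply (K4).

(ii) By (1), there is an integer $c_0\ge0$ with $H(a\mid t)\le t+c_0$ for $0\le a\le t$. Define a partial computable $v$ as follows. Write the input in binary as $1w$, and put $t=|w|-c_0$. Search for a decomposition $w=\pi z$ in which the reference prefix machine halts on $\pi$ with condition $t$. There is at most one such decomposition. If the machine outputs $a$, and $z$ represents the integer $i\ge0$, output the $(i+1)$-st distinct element enumerated into $Y_{a,t}$.

Take $\pi$ to be a shortest program for $a$ given $t$. Then the first $2^{t+c_0}\mathbf m(a\mid t)$ elements of $Y_{a,t}$, as far as they exist, are values of $v$ on inputs below $2^{t+c_0+1}$. Apply (K2). ∎

**Lemma 7.** *Put $\mu_t=\mathbf m(\lfloor bt\rfloor\mid t)$. Then, for $0<\varepsilon\le1$,*

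$$\sum_{t\ge1}2^{-\varepsilon t}\mu_t\asymp S(\varepsilon).$$

*Proof.* We first show that

$$\sum_{2^j\le t<2^{j+1}}\mu_t\asymp2^jp_j.\tag{2}$$

For $t$ in this range, $j$ is computable from $t$, and $\lfloor bt\rfloor-\lfloor tb_j2^{-j}\rfloor\in\{0,1,2\}$. So $\mu_t\gtrsim p_j$ by (K5).

For the reverse inequality, define

$$w(x,j)=2^{-j}\sum_{2^j\le t<2^{j+1}}\ \ \sum_{a:\ \lfloor2^ja/t\rfloor\in\{x-1,x\}}\mathbf m(a\mid t).$$

This function is lower semicomputable, and $\sum_xw(x,j)\le2$. For $a=\lfloor bt\rfloor$ we have $0\le2^jb-2^ja/t<1$, so this $a$ occurs in the sum for $x=b_j$. The left side of (2) is therefore at most $2^jw(b_j,j)$, which is $\lesssim2^jp_j$ by (K4). This proves (2).

Now let $J=\lfloor\log_2(1/\varepsilon)\rfloor$. On the blocks $j\le J$ we have $2^{-\varepsilon t}\in[1/4,1]$. By (2), these blocks contribute $\asymp S(\varepsilon)$. By (1) and (2), the remaining blocks contribute

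$$\lesssim2^Jp_J\sum_{i\ge1}(2D)^i\,2^{-2^{i-1}}\lesssim S(\varepsilon).\qquad∎$$

## 3. Proof of Theorem 1

Let $\beta=b+\varepsilon$. For every code, the number $y=1+\beta-\delta(C)$ lies in $[b,3]$. For a fixed integer $c\ge0$, summing a geometric series gives

$$K(C)^{-y}\asymp\sum_{t\ge1:\ K(C)\le2^{t+c}}2^{-ty}.$$

Hence, for every $Y\subseteq X$,

$$\sum_{C\in Y}K(C)^{-1-\beta+\delta(C)}\asymp\sum_{t\ge1}2^{-t(1+\beta)}\sum_{\substack{C\in Y\\K(C)\le2^{t+c}}}2^{t\delta(C)}.\tag{3}$$

The constants in (3) depend only on $b$ and $c$.

**Upper bounds.** Use (3) with $c=0$, and group the codes by $a=\lfloor t\delta(C)\rfloor$. By Lemma 6(i) and the definition of $N$, the group $(a,t)$ contributes

$$\lesssim2^{a-\beta t}\min\{\mathbf m(a\mid t),\ 2^{-t}N(a/t)\}.\tag{4}$$

The groups with $a>bt$ therefore contribute $\lesssim I(\varepsilon)$.

For the other groups, write $a=\lfloor bt\rfloor-i$ with $i\ge0$. By (K5), the expression (4) is $\lesssim2^{-\varepsilon t}\,2^{-i}(i+1)^2\mu_t$. Summing over $i$ and $t$ gives $\lesssim S(\varepsilon)$, by Lemma 7. Non-isolated codes occur only in these groups. Thus

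$$Z_-(b+\varepsilon)\lesssim S(\varepsilon),\qquad Z(b+\varepsilon)\lesssim S(\varepsilon)+I(\varepsilon).$$

**Lower bound by $S$.** Apply Lemma 6(ii) to $Y_{a,t}=\{C\in X:\delta(C)=a/t\}$. Put $a_t=\lfloor bt\rfloor-1$. By (X1), there is $t_0$ such that for $t\ge t_0$ the set $Y_{a_t,t}$ is infinite. It consists of non-isolated codes. Also $2^{a_t-bt}\ge1/4$, and $\mathbf m(a_t\mid t)\asymp\mu_t$ by (K5). So (3) gives

$$Z_-(b+\varepsilon)\gtrsim\sum_{t\ge t_0}2^{-\varepsilon t}\mu_t.$$

The omitted terms sum to at most $t_0$, and any single non-isolated code shows that $Z_-(b+\varepsilon)\gtrsim1$. Lemma 7 now gives $Z_-(b+\varepsilon)\gtrsim S(\varepsilon)$.

**Lower bound by $I$.** Apply Lemma 6(ii) to $Y_{a,t}=\{C\in X:\delta(C)\ge a/t\}$. In (3), use

$$2^{t\delta(C)}\ge\tfrac12\sum_{0\le a\le t\delta(C)}2^a$$

and exchange the order of summation. This yields

$$Z(\beta)\gtrsim\sum_{t\ge1}\sum_{a=0}^t2^{a-\beta t}\min\{\mathbf m(a\mid t),\ 2^{-t}N(a/t)\}\ge I(\varepsilon).$$

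Since $Z\ge Z_-$, the theorem follows. ∎

## 4. Proof of Theorem 2

**(a)** By (1), $1\lesssim2^jp_j\le2^j$. Sum over $j$ and apply Theorem 1.

**(b)** With $J=\lfloor\log_2(1/\varepsilon)\rfloor$, we have

$$\log_2S(\varepsilon)=\max_{j\le J}\bigl(j-H(b_j\mid j)\bigr)+O(\log(J+2)).$$

The upper limit of $(j-H(b_j\mid j))/j$ is $1-\dim b\ge0$. Since it is nonnegative, the running maximum divided by $J$ has the same upper limit.

**(c)** If $b$ is computable, then $p_j\gtrsim1$, so $S(\varepsilon)\asymp1/\varepsilon$.

Conversely, suppose that $S(2^{-J})\ge c2^J$ for all $J$, where $c>0$. Choose $l\ge0$ with $2^{-l}\le c/2$, and let $J\ge l$. The terms with $j<J-l$ sum to at most $c2^J/2$. By (1), the other terms sum to at most $2^{J+1}D^lp_J$. Hence $p_J\ge c/(4D^l)$. So $H(b_J\mid J)$ is bounded, and $b$ is computable by Meyer's theorem.

**(d)** This statement is modelled on the theorem of Bienvenu, Desfontaines and Shen [2] that the fraction of halting programs has no limit.

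Put $F(j)=2^{-j}Z_-(b+2^{-j})$, and suppose that $F(j)\to L>0$. By (a), $L$ is finite. By (c) and the monotonicity of $Z_-$, the number $b$ is computable. Consequently $X_-=\{C\in X:\delta(C)\le b\}$ is decidable and $\mathbf m(a_t\mid t)\gtrsim1$. This holds whether $b$ is rational or irrational.

Define $F_s(j)$ like $F(j)$, with $K_s$ in place of $K$. Terms with $K_s=\infty$ count as zero. The numbers $F_s(j)$ are uniformly computable and increase to $F(j)$ as $s\to\infty$.

Let $(\ell_j)$ be a computable sequence in which every rational occurs infinitely often. Given $j$, search for an $s$ with $F_s(j)>\ell_j$, and call the first one found $s(j)$. This partial computable function is defined exactly when $F(j)>\ell_j$.

For $2^j\le t<2^{j+1}$, put

$$Y_{a,t}=\{C\in X_-:\delta(C)=a/t,\ K_{s(j)}(C)=\infty\},$$

with $Y_{a,t}$ empty if $s(j)$ is undefined. This family is uniformly c.e.

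Suppose that $s(j)$ is defined and $2^j\ge t_0$. Then $Y_{a_t,t}$ is infinite for every $t$ in this block. By Lemma 6(ii) and (3), the codes of $X_-$ with $K_{s(j)}(C)=\infty$ contribute

$$\gtrsim\sum_{2^j\le t<2^{j+1}}2^{-t2^{-j}}\mathbf m(a_t\mid t)\gtrsim2^j$$

to $Z_-(b+2^{-j})$. These codes contribute nothing to $F_{s(j)}(j)$. So there is $\gamma>0$, independent of $j$, such that for all large $j$,

$$F(j)>\ell_j\quad\Longrightarrow\quad F(j)>\ell_j+\gamma.$$

Choose a rational $\ell\in(L-\gamma/2,L)$. For infinitely many $j$ we have $\ell_j=\ell<F(j)$, and then $F(j)>L+\gamma/2$. This contradicts $F(j)\to L$.

By (a), a meromorphic continuation would have a simple pole at $b$ with positive residue. We have just excluded this.

Finally, if $X$ has finitely many isolated codes, then $Z-Z_-$ is entire. So (a)–(d) transfer to $Z$. ∎

## 5. Proof of Theorem 3

Since $Z(b+\varepsilon)\to\infty$, we have $\tau\ge0$.

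**Upper bound.** Assume $\sigma<\infty$. Fix $s>\max(\sigma,0)$ and $\eta\in(0,1)$. By (K1), the codes with $\delta(C)\le b+\eta\varepsilon$ contribute at most $1+1/((1-\eta)\varepsilon)$.

Outside a fixed finite set, every other code in $X$ satisfies $\eta\varepsilon n<d-bn\le s$. Its length is therefore at most $n_0=s/(\eta\varepsilon)$, and it has fewer than $q^{Rn_0+1}$ words. There are at most $n_0\,q^{n_0q^{Rn_0+1}}$ such codes. Every term of $Z$ is at most $1$, so

$$\log_q\log_2Z(b+\varepsilon)\le\frac{Rs}{\eta\varepsilon}+O(\log(1/\varepsilon)).$$

Thus $\tau\le Rs/\eta$. Let $\eta\uparrow1$ and $s\downarrow\max(\sigma,0)$.

**Lower bound.** Assume $\sigma>1$. Fix $0<s<\sigma-1$ and $\eta\in(0,1)$. There are codes in $X$ of arbitrarily large length $n$ with $d-1\ge bn+s$.

Keep $t=q^{Rn}$ words of such a code and delete their last letters. The truncated words have pairwise distance at least $d-1>0$. Now append an arbitrary last letter to each word. This produces $q^t$ distinct codes of rate $R$ and relative distance at least $b+s/n$. Hence $N(b+s/n)\ge2^t$.

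Take $\varepsilon=\eta s/n$ and $a=\lfloor t(b+s/n)\rfloor$. For large $n$ we have $bt<a\le t$. The single term $(a,t)$ of $I(\varepsilon)$, together with (1), gives

$$Z(b+\varepsilon)\gtrsim t^{-1}\,2^{(1-\eta)st/n}.$$

So $\log_q\log_2Z(b+\varepsilon)\ge Rn-O(\log n)$, and $\tau\ge R\eta s$. Let $\eta\uparrow1$ and $s\uparrow\sigma-1$.

**Consequences.** Suppose $\tau<\infty$. Then $\sigma<\infty$, so there is an integer $c$ with $d(C)\le b\,n(C)+c$ on $X$. By (X1),

$$b=\sup_{C\in X}\frac{d(C)-c}{n(C)}.$$

This is the supremum of a computable sequence of rationals.

Suppose also that $b=\delta_{GV}$. Fix an integer $s\ge0$ and put $r=\lceil bn\rceil+s$. Since $b<1-1/q$, the volume of a Hamming ball of radius $r$ is at most a constant times that of its outer sphere. By Stirling's formula,

$$\sum_{i\le r}\binom ni(q-1)^i=O_s\bigl(n^{-1/2}q^{nh_q(b)}\bigr)=o\bigl(q^{(1-R)n}\bigr).$$

For all large $n$ with $Rn\in\mathbb Z$, the greedy construction therefore gives $q^{Rn}$ words at pairwise distance greater than $r$. Thus $\sigma\ge s$ for every $s$, a contradiction. ∎

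By Theorems 2(d) and 3, the full function $Z$ has no meromorphic continuation at $b$ when $\sigma<0$ or $\sigma>1$. I leave this question open for $0\le\sigma\le1$.

## 6. Proof of Theorem 4

We use one elementary fact, which also holds relative to any oracle:

> **(∗)** A continuous monotone function on $[0,1]$ is computable if its values at rationals are uniformly computable.

Indeed, one searches for a grid on which consecutive values differ by less than the required error, and then interpolates.

Let $\mathcal M$ be the space of downward closed subsets of $[0,1]^2$ modulo null sets, with metric $\rho(P,Q)=|P\triangle Q|$. It is compact by Helly's selection theorem. Write $B(P,r)$ for closed balls.

A *staircase* is a finite union of rational rectangles $[0,x]\times[0,y]$. Distances between staircases are rational and computable. The finite set $G_m$ of staircases with corners in $2^{-m}\mathbb Z^2$ is an $\eta_m$-net in $\mathcal M$, where $\eta_m=2^{1-m}$.

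By definition and (K1),

$$\Xi(|U|+\varepsilon)=\sum_{P(\mathcal C)\subseteq U}K(\mathcal C)^{-1-\varepsilon-\rho(P(\mathcal C),U)}\le1+1/\varepsilon.\tag{5}$$

So only the lower bound is at issue.

### Computability implies the lower bound

If $\alpha_q$ is computable, we can compute nonempty staircases $P_j\subseteq U$ with $\rho(P_j,U)\le2^{-j}$ whose outer corners satisfy the hypotheses of (M1). Each $P_j$ equals $P(\mathcal C)$ for infinitely many $\mathcal C$.

For $2^{2^j}\le m<2^{2^{j+1}}$, let $v(m)$ be the first $\mathcal C$ with $P(\mathcal C)=P_j$ that is not an earlier value of $v$. Then $v$ is computable and injective. For $2^{-j-1}<\varepsilon\le2^{-j}$, (K2) gives

$$\Xi(|U|+\varepsilon)\ge\sum_{2^{2^j}\le m<2^{2^{j+1}}}(c_vm)^{-1-2^{1-j}}\gtrsim2^j\gtrsim1/\varepsilon.$$

Here we used $m^{2^{1-j}}\le16$.

### The lower bound implies computability

We adapt the idea of Meyer's proof [7] to the space $\mathcal M$. Suppose that $\Xi(|U|+\varepsilon)\ge c/\varepsilon$ with $c>0$.

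**Step 1: measures with mass near $U$.** For each staircase $P$ put

$$w_j(P)=2^{-j}\sum_{\mathcal C:\ \rho(P(\mathcal C),P)=0}K(\mathcal C)^{-1-2^{-j}}.$$

Here $\mathcal C$ ranges over all finite sets of codes. So the measures $w_j$ on $\mathcal M$ are uniformly lower semicomputable. Their total masses satisfy $\|w_j\|\le2$.

Take $\varepsilon=2^{-j}$ in (5). The terms with $\rho>L2^{-j}$ sum to at most $1+2^j/L$. Therefore

$$w_j\bigl(B(U,L2^{-j})\bigr)\ge c-1/L-2^{-j}.$$

Fix an integer $L$ and a rational $\gamma>0$ such that the right side is at least $4\gamma$ for all large $j$.

**Step 2: short lists of candidates.** Let $M=\limsup_j\|w_j\|$, and fix a rational $M'\in(M-\gamma,M)$. Fix $j_0$ such that for $j\ge j_0$ the last bound is at least $4\gamma$ and $\|w_j\|<M+\gamma$.

By searching, we compute indices $j_0<j_1<j_2<\cdots$ and finitely supported rational measures $\widetilde w_i\le w_{j_i}$, for $i\ge1$, each of mass greater than $M'$. Each misses less than $2\gamma$ of the mass of $w_{j_i}$. With $r_i=L2^{-j_i}$, it follows that

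$$\widetilde w_i(B(U,r_i))\ge2\gamma.$$

Call a point $P$ in the support of $\widetilde w_i$ *heavy* if $\widetilde w_i(B(P,2r_i))\ge2\gamma$. Support points in $B(U,r_i)$ exist and are heavy. Compute a maximal set $\Lambda_i$ of heavy points with pairwise distances greater than $4r_i$. The balls of radius $2r_i$ around these points are disjoint. Together with maximality, this gives

$$\#\Lambda_i\le1/\gamma,\qquad\rho(U,\Lambda_i)\le5r_i.$$

**Step 3: isolating $U$.** The set

$$E=\{V\in\mathcal M:\rho(V,\Lambda_i)\le5r_i\text{ for all }i\}$$

contains $U$. Since $r_i\to0$, it has at most $1/\gamma$ elements. Fix a staircase $Q_0$ and a rational $r$ with $E\cap B(Q_0,r)=\{U\}$. Compute the finite sets

$$E_m=\{Q\in G_m:\ \rho(Q,Q_0)\le r+\eta_m,\ \ \rho(Q,\Lambda_i)\le5r_i+\eta_m\text{ for }1\le i\le m\}.$$

Each $E_m$ contains a point within $\eta_m$ of $U$. Every limit point of a sequence $Q_m\in E_m$ lies in $E\cap B(Q_0,r)$, and so equals $U$. By compactness, $\operatorname{diam}E_m\to0$.

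Thus any element of $E_m$ approximates $U$ within the computable bound $\operatorname{diam}E_m+\eta_m$, which tends to zero. The algorithm uses only the finite data $L,\gamma,M',j_0,Q_0,r$.

**Step 4: recovering $\alpha_q$.** By Step 3, we can compute the integral of $\alpha_q$ over any rational interval. For rational $y\in(0,1)$ and small rational $h>0$,

$$\frac1h\int_y^{y+h}\alpha_q\ \le\ \alpha_q(y)\ \le\ \frac1h\int_{y-h}^y\alpha_q.$$

Both bounds tend to $\alpha_q(y)$ as $h\to0$, so $\alpha_q(y)$ is computable uniformly in $y$. The endpoint values are known. Apply (∗). ∎

## 7. Proof of Theorem 5

**(a)** The oracle $\emptyset''$ decides whether a rational point is the code point of infinitely many codes. By (M1), (M2) and (∗), it computes rational piecewise linear functions $f_i$ with $\|f_i-\alpha_q\|_\infty\le2^{-i}$.

Let $W$ be high. Shoenfield's limit lemma [15] says that the $W'$-computable functions are exactly the pointwise limits of $W$-computable ones. It gives a $W$-computable array $f_{i,s}$ such that, for each $i$, $f_{i,s}=f_i$ for all large $s$.

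At stage $s$, output $f_{l,s}$ for the largest $l\le s$ such that

$$\|f_{l,s}-f_{i,s}\|_\infty\le2^{1-i}\quad\text{for all }i\le l.$$

Fix $i$. Once $s\ge i$ and the entries with indices $0,\dots,i$ have stabilized, the index $i$ passes this test. So $l\ge i$, and the output is within $3\cdot2^{-i}$ of $\alpha_q$.

**(b)** Let $b\in(0,\delta_{GV})$ now denote the given number, and put $\lambda=b/(1-R)$. Since $\delta_{GV}\le1-R$, we have $\lambda<1$. Write $\lambda=\limsup_i\lambda_i$ for a computable sequence of rationals $\lambda_i\in[0,1]$.

Define $g(0)=g(1)=0$ and, for $i\ge1$,

$$g(m)=g(i!)+\lfloor\lambda_i(m-i!)\rfloor\qquad(i!<m\le(i+1)!).$$

Then $g$ is computable, and its increments lie in $\{0,1\}$. We have $g((i+1)!)/(i+1)!=\lambda_i+O(1/i)$, and $\lambda_i\le\lambda+o(1)$. Hence $\limsup_m g(m)/m=\lambda$.

Consider the class

$$\mathcal F=\{C:d(C)\le g(n(C)-k(C))\}.$$

It is stable because the increments of $g$ lie in $\{0,1\}$. Its codes of rate $R$ satisfy $\delta\le g((1-R)n)/n\le b+o(1)$, which gives (X2).

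For (X1), fix a rational $r\in(0,b)$, and let $n$ run through the multiples of a common denominator of $R$ and $r$. Since $g$ has bounded increments, $g((1-R)n)/n$ still has upper limit $b$ along these $n$. So $rn\le g((1-R)n)$ infinitely often.

For large such $n$, the Gilbert–Varshamov bound provides $q^{Rn}$ words with minimum distance at least $rn$. Overwrite the coordinates by a fixed letter, one coordinate at a time. Each step lowers the least pairwise distance by at most one, and this distance eventually reaches zero. At some stage it is exactly $rn>0$. At that stage the words form a code in $\mathcal F$ with code point $(R,r)$. This proves (X1).

**(c)** Let $s\in(0,1]$ be rational. Place the digits of Chaitin's $\Omega$ on a periodic set of positions of density $s$, and put zeros elsewhere. Divide by a power of two to obtain $b\in(0,\delta_{GV})$. Since $\Omega$ is random, $\dim b=s$.

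Inserting zeros preserves lexicographic order. So $b$, like $\Omega$, is the limit of a nondecreasing computable sequence of rationals. We may therefore take $\lambda_i\le\lambda$ in (b). Then $g(m)\le\lambda m$, so no code of rate $R$ in $\mathcal F$ has $\delta>b$, and $Z=Z_-$. By Theorem 2(b), the exponent is $1-s$. A rational $b$ gives exponent $1$ in the same way.

For the remaining assertions, let $\varphi_e$ be the $e$-th partial computable function, and put

$$x=\sum_{e:\ \varphi_e\text{ is total}}4^{-e-1}.$$

The set of indices of total functions has Turing degree $\emptyset''$ [15], and hence so does $x$.

Let $x_{a,s}$ be the sum of $4^{-e-1}$ over those $e\le a$ for which $\varphi_e$ halts on each of $0,\dots,a$ within $s$ steps. For fixed $a$ this takes finitely many values, and the largest of them tends to $x$ as $a\to\infty$. Enumerate the pairs $(a,x_{a,s})$ without repetition. Their second coordinates form a computable sequence with upper limit $x$.

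Apply (b) to a small positive rational multiple $b$ of $x$. Then $b\equiv_T\emptyset''$, so $b$ is not computable from the complexity oracle. If $b$ is the limit of a $W$-computable sequence of rationals, then $b\le_TW'$, so $W$ is high. ∎
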